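\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Riesz inequalities for Grushin operators by scaling]
{A short proof of the sharp Riesz and reverse Riesz inequalities for
operators of Grushin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~He recently found the exact ranges of $p$ in which the Riesz and reverse
Riesz inequalities hold for
$-\nabla_x\cdot(|x|^{2\alpha}\nabla_x)-|x|^{2\beta}\Delta_y$ on
$\R^n\times\R^m$. We give a short proof that treats all dimensions and
degeneracies together. Scaling and complex interpolation reduce the Riesz
inequality to one estimate for the heat semigroup at time one, and the
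reverse inequality to duality and Hardy's inequality. A single
counterexample shows that both ranges are sharp. The proof also covers
$\alpha=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
For a self-adjoint operator in divergence form, the square root and the
associated gradient have the same $L^2$ norm. Whether their $L^p$ norms are
comparable is the Riesz transform problem. It is usually approached through
heat kernel bounds, Poincar\'e inequalities and gradient estimates for
harmonic functions \cite{CD,ACDH,AC,CJKS}. For the operators considered here,
invariance under dilations can replace most of that theory.

Let $n,m\ge1$, $0\le\alpha<1$ and $\beta\ge0$. On $\R^n_x\times\R^m_y$, with
Lebesgue measure, put
\[
 L=-\nabla_x\cdot\bigl(|x|^{2\alpha}\nabla_x\bigr)-|x|^{2\beta}\Delta_y,
 \qquad
 \nabla_L=\bigl(|x|^\alpha\nabla_x,\ |x|^\beta\nabla_y\bigr).
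\]
Here $\Delta_y=\sum_i\partial_{y_i}^2$, and $L$ is taken in the Friedrichs
sense. The Riesz inequality and the reverse Riesz inequality are the
statements that, for all $f\in C_c^\infty(\R^{n+m})$,
\begin{gather}
 \|\nabla_LL^{-1/2}f\|_p\le C\|f\|_p,\tag{$\mathrm R_p$}\label{Rp}\\
 \|L^{1/2}f\|_p\le C\|\nabla_Lf\|_p.\tag{$\mathrm{RR}_p$}\label{RRp}
\end{gather}

Robinson and Sikora \cite{RS} proved \eqref{Rp} for $1<p\le2$. For
$\alpha=0$, all exponents were reached by Jotsaroop, Sanjay and Thangavelu
\cite{JST} when $\beta=m=1$, and by Robinson and Sikora \cite{RS2} when
$\beta$ is an integer. Related second order estimates are due to Metafune,
Negro and Spina \cite{MNS}. For $0<\alpha<1$ both problems were solved by He
\cite{He}. To state the answer, call $L$ \emph{weakly degenerate} if $n=1$
and $0<\alpha<\frac12$, and set
\[
 p_*=\begin{cases}
 1/\alpha&\text{if $L$ is weakly degenerate},\\
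 \infty&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{thm:R}
Let $1<p<\infty$. Then \eqref{Rp} holds if and only if $p<p_*$.
\end{theorem}

For $\alpha>0$ this is \cite[Theorems 1.1, 1.2 and 1.4]{He}. The proof there
rests on reverse H\"older inequalities for gradients of harmonic functions.
These come from explicit Poisson and Green kernels, and require estimates for
Bessel functions that are uniform in the order. The criterion of \cite{CJKS}
then gives the result, except when $n=1$ and $\alpha\ge\frac12$. In that case
the Poincar\'e inequality fails, and the proof passes through the Hodge
projector and the reverse inequality.

We argue directly. Each dyadic shell $\{|x|\simeq r\}$ is dilated to the unit
shell, where $L$ is uniformly elliptic, and there we write
$I=(I-e^{-L})+e^{-L}$. The first part is handled by interpolating interior
elliptic regularity with a trivial bound. For the second part it is enough to
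know that $|x|^{-\varepsilon}\nabla_Le^{-L}f$ lies in $L^p$ near $\{x=0\}$
when $f\in L^p$. Since $e^{-L}f$ is smooth in $y$, this is a question in the
variable $x$ alone. It is settled by integrating an ordinary differential
equation once and by one integration by parts.

\begin{theorem}\label{thm:RR}
Let $1<p<\infty$. Then \eqref{RRp} fails if $L$ is weakly degenerate and
$p=1/(1-\alpha)$, and it holds in every other case.
\end{theorem}

For $\alpha>0$ this is \cite[Theorem 1.3]{He}. It is proved there by
decomposing the Riesz kernel and applying heat kernel gradient bounds, the
local criterion of \cite{ACDH}, the harmonic annihilation method of
\cite{He2} and Hardy's inequality. Here the interpolation argument just
mentioned also gives
\begin{equation}\label{eq:RRH}
 \|L^{1/2}f\|_p\le C\|\nabla_Lf\|_p+C\bigl\||x|^{\alpha-1}f\bigr\|_p,
 \qquad 1<p<\infty,
\end{equation}
and Hardy's inequality removes the last term in the range that duality does
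not reach. We disprove the critical case by a test function argument, which
also shows that Theorem~\ref{thm:R} is sharp.

The tools are classical. Identifying the domain of a square root through
imaginary powers goes back to Seeley \cite{Se}, and Auscher and Ben Ali
\cite{AB} used such interpolation for Riesz transforms. The use of dilated
shells is standard since Kondrat'ev \cite{Ko}. Splitting time at the squared
distance to a distinguished set follows Carron \cite{Ca} and He \cite{He}.
Hardy inequalities were applied to \eqref{RRp} by Devyver and Russ \cite{DR}
and by He \cite{He2,He}. Our integration by parts is Agmon's \cite{Ag}. From
\cite{He} we also take the observation that the range of $p$ is decided by
the flux at $x=0$, and the harmonic function
$\operatorname{sgn}(x)|x|^{1-2\alpha}$ behind the counterexample.

No result of \cite{He} is used. Like that paper, we quote \eqref{Rp} for
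$p\le2$ from \cite{RS}. The other quoted results are general facts about
semigroups and non-degenerate elliptic equations. We do not reprove the
pointwise gradient bounds or the Hodge projector results that \cite{He} also
contains.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} lists the quoted results and proves the
interpolation estimates. Part~\ref{part:R} establishes \eqref{Rp} for
$p<p_*$. Part~\ref{part:RR} proves Theorem~\ref{thm:RR} and deduces that
\eqref{Rp} fails for $p\ge p_*$.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
We write $\mathfrak a=\beta+1-\alpha$, $\rho=|x|$, $p'=p/(p-1)$ and
$\langle f,g\rangle=\int f\cdot g$. The ball $\{|x|<r\}$ of $\R^n$ is $B_r$.
A sum $\sum_r$ always runs over $r\in\{2^j:j\in\mathbb Z\}$. Positive
constants $c,C$ may depend on $n,m,\alpha,\beta,p$ and on fixed cutoffs.

\subsection{Friedrichs realization and known results}

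The form $\|\nabla_Lu\|_2^2$ on $C_c^\infty(\R^{n+m})$ is closable, and its
closure is a Dirichlet form \cite[Lemma 2.1]{RS}. We denote its domain by
$\mathcal F$, and $L$ is the associated operator. Thus $e^{-tL}$ is a
contraction on $L^p$ for $1\le p\le\infty$. Elements of $\mathcal F$ belong
to $W^{1,2}_{\rm loc}(\{x\ne0\})$. Those with $\nabla_Lu=0$ are locally
constant there and square integrable, hence zero. So $L$ is injective, and
$\mathcal R=\nabla_LL^{-1/2}$ extends to an isometry on $L^2$.

\begin{theorem}[{\cite[Theorem 8.1]{RS}}]\label{thm:RS}
The inequality \eqref{Rp} holds for $1<p\le2$.
\end{theorem}

The next result is valid for every symmetric contraction semigroup with
injective generator.

\begin{theorem}[{Stein \cite[Chapters III, IV]{St}, Cowling \cite{Co}}]
\label{thm:Stein}
Let $1<p<\infty$, $g\in L^2\cap L^p$ and $g^*=\sup_{t\ge0}|e^{-tL}g|$. For
$t>0$ and $\tau\in\R$,
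\[
 \|tLe^{-tL}g\|_p\le C\|g\|_p,\qquad
 \|g^*\|_p\le C\|g\|_p,\qquad
 \|L^{i\tau}g\|_p\le Ce^{\pi|\tau|}\|g\|_p.
\]
\end{theorem}

We also use interior regularity (see \cite[Chapter XI]{Ta}). If $P$ is a
second order elliptic operator with smooth coefficients on an open set
$\Omega$, and $\Omega'\Subset\Omega$, then
\begin{equation}\label{eq:interior}
 \|v\|_{W^{2,p}(\Omega')}
 \le C\|Pv\|_{L^p(\Omega)}+C\|v\|_{L^1(\Omega)},\qquad 1<p<\infty,
\end{equation}
whenever the right side is finite. This will be applied only away from
$\{x=0\}$.

Our test class is $\mathcal D_p=D(L)\cap D(L^{-1})\cap L^p$, the domains being
taken in $L^2$. It is invariant under $L^{i\tau}$. It is also dense in
$L^2\cap L^p$ for $1<p<\infty$. Indeed, for $g\in L^1\cap L^\infty$ the
functions $(e^{-L/k}-e^{-kL})g\in\mathcal D_p$ are bounded in
$L^1\cap L^\infty$ and tend to $g$ in $L^2$, hence in $L^p$. By Fatou's lemma,
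\eqref{Rp} is therefore equivalent to the same bound on $\mathcal D_p$, or on
$L^2\cap L^p$. The identity
$\langle L^{1/2}f,g\rangle=\langle\nabla_Lf,\mathcal Rg\rangle$ gives the
usual duality:
\begin{equation}\label{eq:duality}
 (\mathrm R_{p'})\ \Longrightarrow\ (\mathrm{RR}_p).
\end{equation}

\subsection{Hardy inequality}

\begin{lemma}\label{lem:Hardy}
Let $1<p<\infty$ and $s-1+n/p>0$. If
$v\in W^{1,1}_{\rm loc}(\R^n\setminus\{0\})$ vanishes for large $|x|$, then
\[
 \Bigl(s-1+\frac np\Bigr)\|\rho^{s-1}v\|_{L^p(\R^n)}
 \le\|\rho^s\partial_\rho v\|_{L^p(\R^n)}.
\]
\end{lemma}

\begin{proof}
For a.e.\ $x$ we have
$\rho^{s-1}v(x)=-\int_1^\infty\lambda^{-s}(\rho^s\partial_\rho v)(\lambda x)\,
d\lambda$. Apply Minkowski's inequality.
\end{proof}

\subsection{Interpolation on dyadic shells}

Fix $1<p<\infty$. The dilations
\[
 U_rf(x,y)=r^{(n+m\mathfrak a)/p}f(rx,r^{\mathfrak a}y),\qquad r>0,
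\]
are isometries of $L^p$. By the chain rule and the definition of $L$,
\begin{equation}\label{eq:scaling}
 \nabla_LU_r=r^{1-\alpha}U_r\nabla_L,\qquad
 \varphi(L)U_r=U_r\varphi(r^{2-2\alpha}L)
\end{equation}
for Borel functions $\varphi$. In particular, $U_r$ preserves $\mathcal D_p$
and commutes with $\mathcal R$.

Let $S=\{\frac14<|x|<4\}\times\R^m$. Choose a real function
$\chi\in C_c^\infty(\{\frac12<|x|<2\})$, of $x$ only, such that
$\sum_r\chi(x/r)^2=1$ for $x\ne0$. A change of variables gives
\begin{equation}\label{eq:shells}
 \sum_r\|U_rf\|_{L^p(S)}^p=4\|f\|_p^p,\qquad
 \|f\|_p^p\le C\sum_r\|\chi^2U_rf\|_p^p.
\end{equation}
Let $\Delta$ be the Laplacian of $\R^{n+m}$. Recall from Mikhlin's theorem
that $\|(I-\Delta)^{k/2}f\|_p$ is an equivalent norm on
$W^{k,p}=W^{k,p}(\R^{n+m})$ for $k\in\mathbb Z$, and that the norm of
$(I-\Delta)^{i\tau}$ on $L^p$ grows at most polynomially in $\tau$.

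\begin{proposition}\label{prop:shell}
For $1<p<\infty$ and $g\in\mathcal D_p$,
\begin{align}
 \sum_r\|\chi(I-e^{-L})L^{-1/2}U_rg\|_{W^{1,p}}^p&\le C\|g\|_p^p,
 \label{eq:plus}\\
 \sum_r\|\chi L^{1/2}U_rg\|_{W^{-1,p}}^p&\le C\|g\|_p^p.\label{eq:minus}
\end{align}
\end{proposition}

\begin{proof}
Let $T$ be $I-e^{-L}$ or $I$, and consider the inequality
\begin{equation}\tag{$\mathrm E_s$}\label{Es}
 \sum_r\|(I-\Delta)^s\chi TL^{-s}U_rg\|_p^p\le C\|g\|_p^p,
 \qquad g\in\mathcal D_p.
\end{equation}
We need it for $s=\frac12$ when $T=I-e^{-L}$, and for $s=-\frac12$ when
$T=I$. We first check it at the neighbouring integers. By
\eqref{eq:scaling}, \eqref{eq:shells} and Theorem~\ref{thm:Stein},
\begin{equation}\label{eq:max}
 |e^{-tL}U_rg|\le U_rg^*\quad(t\ge0),\qquad
 \sum_r\|U_rg^*\|_{L^p(S)}^p\le C\|g\|_p^p.
\end{equation}
This gives $(\mathrm E_0)$ for both choices of $T$.

Let $T=I-e^{-L}$ and $v=TL^{-1}U_rg=\int_0^1e^{-tL}U_rg\,dt$. Then
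$|v|+|Lv|\le3U_rg^*$. Apply \eqref{eq:interior} to $L$ on the sets
$\{\frac12<|x|<2\}\times Q$, where the unit cubes $Q$ tile $\R^m$. The
constant does not depend on $Q$, so summing $p$th powers gives
$\|\chi v\|_{W^{2,p}}\le C\|U_rg^*\|_{L^p(S)}$. With \eqref{eq:max}, this is
$(\mathrm E_1)$.

Let $T=I$. For $h\in C_c^\infty(\R^{n+m})$,
\[
 |\langle\chi LU_rg,h\rangle|=|\langle U_rg,L(\chi h)\rangle|
 \le C\|U_rg\|_{L^p(S)}\|h\|_{W^{2,p'}}.
\]
With \eqref{eq:shells}, this is $(\mathrm E_{-1})$.

To interpolate, take finitely many $h_r\in C_c^\infty(\R^{n+m})$ with
$\sum_r\|h_r\|_{p'}^{p'}\le1$, and put
\[
 \Phi(z)=e^{z^2}\sum_r
 \bigl\langle\chi TL^{-z}U_rg,\,(I-\Delta)^zh_r\bigr\rangle.
\]
By the spectral theorem, $\Phi$ is bounded and continuous on
$|\operatorname{Re}z|\le1$ and holomorphic inside. For $z=s+i\tau$,
\[
 L^{-z}U_rg=r^{-2(1-\alpha)i\tau}L^{-s}U_r(L^{-i\tau}g).
\]
If \eqref{Es} is known, we apply it to $L^{-i\tau}g$. H\"older's inequality
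and the bounds for imaginary powers then give
\[
 |\Phi(s+i\tau)|\le Ce^{-\tau^2+2\pi|\tau|}\|g\|_p\le C\|g\|_p.
\]
By the three lines theorem, the same bound holds for $\Phi(\frac12)$ when
$T=I-e^{-L}$, and for $\Phi(-\frac12)$ when $T=I$. Taking the supremum over
the families $(h_r)$ finishes the proof.
\end{proof}

\part{Riesz transform}\label{part:R}

In this part we prove \eqref{Rp} for $p<p_*$. By Theorem~\ref{thm:RS} we may
assume that $2<p<p_*$.

\section{Reduction}

All that we need to know near $\{x=0\}$ is the following estimate.

\begin{theorem}\label{thm:decay}
Let $2<p<p_*$. There is $\varepsilon>0$ such that
\[
 \|\rho^{-\varepsilon}\nabla_Le^{-L}f\|_{L^p(B_2\times\R^m)}\le C\|f\|_p,
 \qquad f\in L^2\cap L^p.
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:decay} implies \eqref{Rp}]
Let $g\in\mathcal D_p$. By \eqref{eq:shells} and
$U_r\mathcal R=\mathcal RU_r$,
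\[
 \|\mathcal Rg\|_p^p
 \le C\sum_r\|\chi^2\nabla_L(I-e^{-L})L^{-1/2}U_rg\|_p^p
 +C\sum_r\|\chi^2\nabla_Le^{-L}L^{-1/2}U_rg\|_p^p.
\]
Since $\chi^2\nabla_Lw=\chi\nabla_L(\chi w)-\chi w\nabla_L\chi$, the first
sum is at most $C\|g\|_p^p$ by \eqref{eq:plus}. For the second sum we use two
estimates.

First, let $t\ge1$ and define $R\ge t^{1/2}$ by $R^{2-2\alpha}=t$. By
\eqref{eq:scaling} and Theorem~\ref{thm:decay},
\begin{equation}\label{eq:largetime}
 t^{1/2}\|\nabla_Le^{-tL}f\|_{L^p(B_2\times\R^m)}
 =\|\nabla_Le^{-L}U_Rf\|_{L^p(B_{2/R}\times\R^m)}
 \le Ct^{-\varepsilon/2}\|f\|_p.
\end{equation}

Second, let $Q_t=e^{-tL}-e^{-2tL}$. The map
$g\mapsto(Q_{tr^{2-2\alpha}}g)_r$ has norm at most $2$ from $L^\infty$ to
$\ell^\infty(L^\infty)$. It is bounded from $L^2$ to $\ell^2(L^2)$, uniformly
in $t>0$, by the spectral theorem and the inequality
$0\le e^{-\lambda}-e^{-2\lambda}\le\min(\lambda,\lambda^{-1})$. The
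Riesz--Thorin theorem and \eqref{eq:scaling} give
\begin{equation}\label{eq:Q}
 \sum_r\|Q_tU_rg\|_p^p\le C\|g\|_p^p,\qquad t>0.
\end{equation}

On $\mathcal D_p$ we have $L^{-1/2}=c\int_0^\infty e^{-tL}Q_t\,t^{-1/2}dt$,
with absolute convergence in $L^2$. As $\nabla_Le^{-L}$ is bounded on $L^2$,
\[
 \nabla_Le^{-L}L^{-1/2}U_rg
 =c\int_0^\infty\nabla_Le^{-(1+t)L}Q_tU_rg\,\frac{dt}{\sqrt t}.
\]
Minkowski's inequality, \eqref{eq:largetime} and \eqref{eq:Q} now yield
\[
 \Bigl(\sum_r\|\chi^2\nabla_Le^{-L}L^{-1/2}U_rg\|_p^p\Bigr)^{1/p}
 \le C\|g\|_p\int_0^\infty(1+t)^{-\frac{1+\varepsilon}2}\frac{dt}{\sqrt t},
\]
and the integral is finite.
\end{proof}

\section{Proof of Theorem~\ref{thm:decay}}

\subsection{Regularity in \texorpdfstring{$y$}{y}}

\begin{lemma}\label{lem:y}
Let $2\le p<\infty$, $f\in L^2\cap L^p$, and let $\gamma$ be a multi-index.
Then $v=\partial_y^\gamma e^{-L}f$ belongs to $D(L)$, and
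$\|v\|_p+\|Lv\|_p\le C_\gamma\|f\|_p$.
\end{lemma}

\begin{proof}
We begin with a quick proof of a subelliptic estimate from
\cite[Section 3]{RS}. Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$.
Lemma~\ref{lem:Hardy} in $L^2$ with $s=1$, applied to $\zeta(x/r)u(x,y)$,
gives
\[
 \|u\|_2\le Cr^{1-\alpha}\|\nabla_Lu\|_2+C\|u\|_{L^2(|x|>r)},\qquad r>0,
\]
for $u\in C_c^\infty$, and so for $u\in\mathcal F$. Let
$H_\lambda\subset L^2$ consist of the functions whose Fourier transform in
$y$ vanishes on the ball of radius $\lambda$ about the origin. For
$u\in\mathcal F\cap H_\lambda$, Plancherel's theorem bounds the last term by
$C\lambda^{-1}r^{-\beta}\|\nabla_Lu\|_2$. Choosing
$r=\lambda^{-1/\mathfrak a}$, we get
\[
 \lambda^\theta\|u\|_2\le C\|\nabla_Lu\|_2,\qquad
 \theta=(1-\alpha)/\mathfrak a>0.
\]
The semigroup commutes with translations in $y$, hence with Fourier
multipliers in $y$. Thus $H_\lambda$ reduces $L$, and
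$L\ge c\lambda^{2\theta}$ on $H_\lambda$.

Let $I=\sum_{k\ge0}P_k$ be a smooth Littlewood--Paley decomposition in $y$,
where $P_k$ maps $L^2$ into $H_{2^{k-1}}$ for $k\ge1$. The operator
$\partial_y^\gamma P_k$ is convolution in $y$ with a kernel of $L^1$ norm at
most $C2^{k|\gamma|}$. So $\partial_y^\gamma P_ke^{-L/2}$ has norm at most
$C2^{k|\gamma|}$ on $L^\infty$, and at most
$C2^{k|\gamma|}\exp(-c4^{k\theta})$ on $L^2$. Interpolating and summing over
$k$ shows that $\partial_y^\gamma e^{-L/2}$ is bounded on $L^2$ and on $L^p$.
Finally, write $v=e^{-L/2}(\partial_y^\gamma e^{-L/2}f)$ and use the first
bound in Theorem~\ref{thm:Stein}.
\end{proof}

\subsection{Regularity in \texorpdfstring{$x$}{x}}

Let $\mathcal F_x$ be the closure of $C_c^\infty(\R^n)$ in the norm
$\|v\|_2+\|\rho^\alpha\nabla v\|_2$. For $v\in\mathcal F_x$, let $Av$ be the
distribution $-\nabla\cdot(\rho^{2\alpha}\nabla v)$ on $\R^n$.

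\begin{lemma}\label{lem:x}
Let $2<p<p_*$ and
$0<2\varepsilon<\min\{1-\alpha,\ \frac np-\frac1{p_*}\}$. If
$v\in\mathcal F_x$ and $v,Av\in L^p(B_4)$, then
\[
 \|\rho^{-\varepsilon}v\|_{L^p(B_2)}
 +\|\rho^{\alpha-\varepsilon}\nabla v\|_{L^p(B_2)}
 \le C\|v\|_{L^p(B_4)}+C\|Av\|_{L^p(B_4)}.
\]
\end{lemma}

\begin{proof}
Multiply $v$ by a function in $C_c^\infty(B_3)$ that equals $1$ on $B_2$. The
new terms in $Av$ are supported in $\{2\le\rho\le3\}$, where
\eqref{eq:interior} controls them. We may thus assume that $v$ is real and
supported in $B_3$, with $\|Av\|_p\le1$. By Lemma~\ref{lem:Hardy} with
$s=1-\varepsilon$, it suffices to prove
\begin{equation}\label{eq:goal}
 \|\rho^{\alpha-\varepsilon}\nabla v\|_p\le C.
\end{equation}
For $n\ge2$, averaging over rotations preserves $\mathcal F_x$, commutes with
$A$ and contracts $L^p$. Hence there are only two cases to consider.

\smallskip
\textit{Case 1: $n=1$, or $v$ is radial.}
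On each ray from the origin, the flux
$\phi(\rho)=\rho^{n-1+2\alpha}\partial_\rho v$ satisfies
$\phi'=-\rho^{n-1}Av$ and $\phi(3)=0$. By H\"older's inequality, $\phi$ has a
limit $\phi(0)$, with $|\phi(0)|\le C$ and
$|\phi(\rho)-\phi(0)|\le C\rho^{n-n/p}$. Therefore
\[
 \rho^{\alpha-\varepsilon}|\nabla v|
 \le|\phi(0)|\rho^{1-n-\alpha-\varepsilon}
 +C\rho^{1-\alpha-\varepsilon-n/p}.
\]
The last term lies in $L^p(B_3)$, because $\varepsilon<1-\alpha$. The energy
$\int_0^3\phi^2\rho^{1-n-2\alpha}d\rho$ is finite, so $\phi(0)=0$ unless
$n=1$ and $\alpha<\frac12$. In that case the first term is at most
$C\rho^{-\alpha-\varepsilon}$, and $\alpha+\varepsilon<1/p$. This proves
\eqref{eq:goal}. It is the only step that needs $p<p_*$.

\smallskip
\textit{Case 2: $n\ge2$, and the spherical means of $v$ vanish.}
Put
\[
 k=\frac n2-\frac np+2\varepsilon\in\Bigl(0,\frac n2\Bigr),\qquad
 \psi=(\delta+\rho^2)^{-k/2},\quad\delta>0.
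\]
Then $\psi\le\rho^{-k}$ and $|\nabla\psi|\le k\psi/\rho$. The function
$\psi v\in\mathcal F_x$ also has vanishing spherical means. We bound its
radial derivative from below by Lemma~\ref{lem:Hardy} with $s=\alpha$ (or by
zero, if $n=2$). For its angular derivatives we use that the first non-zero
eigenvalue of $\mathbb S^{n-1}$ is $n-1$. This gives
\[
 \|\rho^\alpha\nabla(\psi v)\|_2^2
 \ge\Bigl[\Bigl(\frac n2-1\Bigr)^2+n-1\Bigr]\|\rho^{\alpha-1}\psi v\|_2^2
 =\frac{n^2}4\|\rho^{\alpha-1}\psi v\|_2^2.
\]
In particular the last norm is finite. Since $Av\in L^2$ and
$\psi^2v\in\mathcal F_x$, we may integrate by parts:
\[
 \int\psi^2v\,Av
 =\int\rho^{2\alpha}\bigl(|\nabla(\psi v)|^2-v^2|\nabla\psi|^2\bigr)
 \ge\Bigl(\frac{n^2}4-k^2\Bigr)\|\rho^{\alpha-1}\psi v\|_2^2.
\]
Apply the Cauchy--Schwarz inequality on the left and let $\delta\to0$. We
obtain
\[
 \|\rho^{\alpha-1-k}v\|_2\le C\|\rho^{1-\alpha-k}Av\|_2\le C,
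\]
where the last step is H\"older's inequality on $B_3$ and uses
$2\varepsilon<1-\alpha$. Now apply \eqref{eq:interior} to $v(r\,\cdot)$ on
$\{1<\rho<2\}\Subset\{\frac12<\rho<4\}$. For $0<r\le2$ it gives
\begin{align*}
 r^\alpha\|\nabla v\|_{L^p(r<\rho<2r)}
 &\le Cr^{1-\alpha}\|Av\|_p
   +Cr^{\alpha-1+\frac np-\frac n2}\|v\|_{L^2(r/2<\rho<4r)}\\
 &\le Cr^{1-\alpha}+Cr^{k+\frac np-\frac n2}\le Cr^{2\varepsilon}.
\end{align*}
Multiplying by $r^{-\varepsilon}$ and summing over dyadic $r\le2$ proves
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $u=e^{-L}f$, and let $v$ be one of
$u,\partial_{y_1}u,\dots,\partial_{y_m}u$. By Lemma~\ref{lem:y},
$v\in D(L)$, and the $L^p$ norms of $v$, $Lv$ and $\Delta_yv$ are at most
$C\|f\|_p$. For a.e.\ $y$,
\[
 v(\cdot,y)\in\mathcal F_x,\qquad
 A\bigl(v(\cdot,y)\bigr)=\bigl(Lv+\rho^{2\beta}\Delta_yv\bigr)(\cdot,y).
\]
The first assertion follows from Fubini's theorem, applied to a sequence in
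$C_c^\infty$ that converges rapidly to $v$ in $\mathcal F$. For the second,
test $Lv$ against products $\varphi(x)\eta(y)$, with $\varphi$ in a countable
dense subset of $C_c^\infty(\R^n)$. Apply Lemma~\ref{lem:x} to each such
$v(\cdot,y)$ and integrate the $p$th power in $y$. The result is
\[
 \|\rho^{-\varepsilon}v\|_{L^p(B_2\times\R^m)}
 +\|\rho^{\alpha-\varepsilon}\nabla_xv\|_{L^p(B_2\times\R^m)}\le C\|f\|_p.
\]
This suffices, because
$|\nabla_Lu|\le\rho^\alpha|\nabla_xu|+2^\beta|\nabla_yu|$ for $\rho<2$.
\end{proof}

\part{Reverse Riesz inequality}\label{part:RR}

\section{Proof of Theorem~\ref{thm:RR}}

The theorem says that \eqref{RRp} holds exactly when $p'\ne p_*$. If
$p'<p_*$, it holds by Part~\ref{part:R} and \eqref{eq:duality}. The cases
$p'>p_*$ and $p'=p_*$ remain.

\subsection{Below the critical exponent}

\begin{proposition}\label{prop:RRH}
The inequality \eqref{eq:RRH} holds for all $1<p<\infty$ and
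$f\in C_c^\infty(\R^{n+m})$.
\end{proposition}

\begin{proof}
Let $g\in\mathcal D_{p'}$, and let $U_r'$ be the dilations normalized in
$L^{p'}$, so that $\langle U_rf,U_r'g\rangle=\langle f,g\rangle$. Insert
$\sum_r\chi(x/r)^2=1$ and use \eqref{eq:scaling}:
\[
 \langle L^{1/2}f,g\rangle=\langle f,L^{1/2}g\rangle
 =\sum_r\bigl\langle r^{\alpha-1}\chi U_rf,\ \chi L^{1/2}U_r'g\bigr\rangle.
\]
Put $F=|\nabla_Lf|+\rho^{\alpha-1}|f|$. Since $\rho\simeq1$ on $S$,
\eqref{eq:scaling} gives
\[
 \|r^{\alpha-1}\chi U_rf\|_{W^{1,p}}\le C\|U_rF\|_{L^p(S)}.
\]
By H\"older's inequality, \eqref{eq:shells}, and \eqref{eq:minus} with
exponent $p'$, we conclude that
$|\langle L^{1/2}f,g\rangle|\le C\|F\|_p\|g\|_{p'}$. The claim follows since
$\mathcal D_{p'}$ is dense in $L^2\cap L^{p'}$.
\end{proof}

If $p'>p_*$, then $n=1$ and $\alpha-1+1/p>0$. Lemma~\ref{lem:Hardy} with
$s=\alpha$, applied for each $y$, gives
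$\|\rho^{\alpha-1}f\|_p\le C\|\nabla_Lf\|_p$. So \eqref{RRp} follows from
Proposition~\ref{prop:RRH}.

\subsection{Failure at the critical exponent}

\begin{proposition}\label{prop:fail}
If $n=1$, $0<\alpha<\frac12$ and $p=1/(1-\alpha)$, then \eqref{RRp} is false.
\end{proposition}

\begin{proof}
Suppose that it holds. For $w\in D(L)$ with $w,Lw\in L^{p'}$,
\[
 L^{1/2}w=c\int_0^\infty(w-e^{-tL}w)\frac{dt}{t^{3/2}},\qquad
 \|w-e^{-tL}w\|_{p'}\le\min\{2\|w\|_{p'},\,t\|Lw\|_{p'}\}.
\]
Hence, for every $F\in C_c^\infty(\R^{1+m})$,
\begin{equation}\label{eq:test}
 |\langle F,Lw\rangle|=|\langle L^{1/2}F,L^{1/2}w\rangle|
 \le C\|\nabla_LF\|_p\bigl(\|w\|_{p'}+\|Lw\|_{p'}\bigr).
\end{equation}

Fix real functions $\zeta\in C_c^\infty(\R)$ and $\eta\in C_c^\infty(\R^m)$
with $\zeta=1$ near $0$ and $\int\eta^2=1$. Set
\[
 v(x)=\zeta(x)\,x|x|^{-2\alpha},\qquad
 \phi=|x|^{2\alpha}v'=(1-2\alpha)\zeta+x\zeta'\in C_c^\infty(\R),
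\]
and $w(x,y)=v(x)\eta(y/R)$ for $R\ge1$. Then $w\in\mathcal F$. Indeed,
replacing $|x|^{-2\alpha}$ by $(\delta+x^2)^{-\alpha}$ gives test functions
that tend to $w$ in the form norm as $\delta\to0$, by dominated convergence
and $|x|^{-\alpha}\in L^2_{\rm loc}$. Testing against $C_c^\infty$ then shows
that $w\in D(L)$ and
\[
 Lw=-\phi'(x)\eta(y/R)-R^{-2}|x|^{2\beta}v(x)(\Delta_y\eta)(y/R).
\]
In particular $\|w\|_{p'}+\|Lw\|_{p'}\le CR^{m/p'}$. Take
$F(x,y)=f(x)\eta(y/R)$ in \eqref{eq:test}, divide by $R^m$ and let
$R\to\infty$. We obtain
\[
 \Bigl|\int_\R f\phi'\,dx\Bigr|\le C\bigl\||x|^\alpha f'\bigr\|_{L^p(\R)},
 \qquad f\in C_c^\infty(\R).
\]
Now let $f(x)=\zeta(N^{-1}\log x)$ for $x>0$, and $f(x)=0$ for $x\le0$. As
$N\to\infty$, the left side tends to $\phi(0)=1-2\alpha>0$. But
$(1-\alpha)p=1$, so
\[
 \bigl\||x|^\alpha f'\bigr\|_p^p
 =N^{-p}\int_0^\infty|\zeta'(N^{-1}\log x)|^p\,\frac{dx}x
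 =N^{1-p}\|\zeta'\|_p^p\longrightarrow0.
\]
This contradiction proves the proposition, and with it
Theorem~\ref{thm:RR}.
\end{proof}

\section{The unboundedness of the Riesz transform}

\begin{proof}[End of the proof of Theorem~\ref{thm:R}]
Let $L$ be weakly degenerate, and suppose that \eqref{Rp} holds for some
$p\ge1/\alpha$. Since $1/\alpha>2$, interpolation with the $L^2$ bound gives
$(\mathrm R_{1/\alpha})$. By \eqref{eq:duality},
$(\mathrm{RR}_{1/(1-\alpha)})$ follows, contrary to
Proposition~\ref{prop:fail}.
\end{proof}

\end{document}
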